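# Optimal Gain of Coupled Two-State Stochastic Resonators

Claude

*Autonomous unpublished manuscript*

## Abstract

Coupling a two-state stochastic resonator into a uniform Glauber chain improves its weak-signal signal-to-noise ratio by at most a factor four. Here the couplings are left free and the largest possible improvement is determined. For open chains of $N$ elements with couplings of modulus at most $J$ it equals $2\ln\min\{N,\,e^{2J/T},\,\sqrt{1+\alpha/\omega}\}$ up to a bounded additive term, where $T$ is the temperature, $\alpha$ the relaxation rate of a free element and $\omega$ the signal frequency. An explicit chain with graded couplings attains this law and exceeds the factor four with seventeen elements. For arbitrary networks and slow signals the largest improvement is asymptotically $N$, with prefactor one. Three neighbours per element suffice to reach $N$ up to logarithmic factors, and the factor four is already exceeded on the uniform square lattice.

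## I. Introduction

A noisy bistable element transmits a weak periodic signal best at a finite level of noise. This effect is known as stochastic resonance [1]. The transmission can be improved further by coupling the element to others which receive the same signal, a phenomenon called array-enhanced stochastic resonance [2]. For a detector in which only one element is read out, one would like to know how large this improvement can be and which couplings produce it.

Siewert and Schimansky-Geier [3] answered this question for an infinite uniform chain of two-state resonators [4] with Glauber dynamics [5]. Let the *gain* $G$ be the signal-to-noise ratio (SNR) of an embedded element divided by that of a free element. They calculated $G<4$ in the static limit. From a numerically observed decrease of the SNR with frequency they inferred the same bound for all signals. They also suggested that the factor four might reflect a more general limit.

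The aim of this paper is to find the limit which holds when the couplings are chosen freely. Our main result is a logarithmic law for chains, with upper and lower bounds that differ by a constant for every size, frequency and admissible coupling strength. In particular, the gain is unbounded even in one dimension with next-neighbour interactions. We also prove the frequency dependence on which the bound of [3] rests.

Two recent developments are closely related. Fluctuation-response inequalities bound the SNR of any observable of a Markov process [6]. For $N$ resonators they amount to $G\le N$. Wang, Zhang, Ding and Kwek [7] found that one spin of a critical, globally coupled system carries extensive information about a static field. In our terms this is a static gain of order $N$, so the failure of the factor four under global coupling follows from their work. Our network results add three points. With unmodified Glauber rates, the couplings alone can bring $G/N$ to one, with an error bound that covers periodic signals. A nearly linear gain needs only three neighbours per element. Uniform next-neighbour lattices also exceed the factor four. The results are collected in the summary section.

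The summed output of an array behaves differently. For it, the studies [3,8] find that coupling lowers the SNR. We consider only the output of a single element.

## II. From the Uniform Chain to Arbitrarily Coupled Resonators

Consider $N$ elements $\sigma_j=\pm1$, of which $\sigma_0$ is read out. They interact through symmetric couplings $J_{ij}=TK_{ij}$ with $K_{jj}=0$. Element $j$ flips at the rate

$$
W_j=\frac{\alpha}{2}\,[1-\sigma_j\,\delta\cos\omega t]\,[1-\sigma_j\tanh h_j],\qquad h_j=\sum_iK_{ji}\sigma_i . \tag{1}
$$

For a uniform chain $\tanh h_j=\frac{\gamma}{2}(\sigma_{j-1}+\sigma_{j+1})$ with $\gamma=\tanh 2K$, which is the model of [3].

As in [3], the SNR is $R=\pi q^2/S(\omega)$. Here $q$ is the amplitude of the mean of $\sigma_0$ to first order in $\delta$, and $S$ is the one-sided spectrum of $\sigma_0$ at $\delta=0$. A free element has $R_0=\pi\alpha\delta^2/4$, and $G=R/R_0$. The weak-signal limit is always taken first. We write $\nu=\omega/\alpha$, and "static" means $\nu\to0$.

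Brackets denote averages in the equilibrium state at $\delta=0$, whose weight is $\exp\sum_{i<j}K_{ij}\sigma_i\sigma_j$. Put $\nabla_jf=\frac12(f|_{\sigma_j=1}-f|_{\sigma_j=-1})$. The unperturbed generator is $-\alpha L$, where

$$
Lf=\sum_j(\sigma_j-\tanh h_j)\nabla_jf .
$$

Since $\tanh h_j$ is the conditional mean of $\sigma_j$ given the other elements,

$$
\mathcal E(f,g):=\langle\bar f\,Lg\rangle=\sum_j\big\langle(1-\tanh^2h_j)\,\nabla_j\bar f\;\nabla_jg\big\rangle . \tag{2}
$$

In particular $\mathcal E(\sigma_i,\sigma_j)=D_j\delta_{ij}$, with $D_j=1-\langle\tanh^2h_j\rangle\le1$. The operator $L$ is self-adjoint, and we call its smallest nonzero eigenvalue $\lambda$. Inverses will be applied only to functions which are odd under $\sigma\to-\sigma$ and hence have zero mean.

Let $M=\sum_j\sigma_j$ and $u=(L+i\nu)^{-1}\sigma_0$. To first order in $\delta$, the time-dependent mean of any $f$ obeys

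$$
\frac{d\langle f\rangle_t}{d(\alpha t)}=-\langle Lf\rangle_t+\delta\,\mathcal E(M,f)\cos\omega t .
$$

Choosing $f=u$ gives $q=\delta\,|\mathcal E(M,u)|$. The spectrum is

$$
S(\omega)=\frac4\alpha\Big\langle\sigma_0\,\frac{L}{L^2+\nu^2}\,\sigma_0\Big\rangle=\frac4\alpha\,\mathcal E(u,u).
$$

Therefore

$$
G=\frac{|\mathcal E(M,u)|^2}{\mathcal E(u,u)}=\sum_jD_j-\min_{s\in\mathbb C}\mathcal E(M-su,M-su). \tag{3}
$$

The second form shows that $G\le N$, the bound mentioned in the introduction. In the static limit

$$
G=\chi^2/\tau,\qquad \chi=\langle M\sigma_0\rangle,\qquad \tau=\langle\sigma_0L^{-1}\sigma_0\rangle . \tag{4}
$$

## III. Analytical Solutions

In a chain, $\tanh h_j$ is an odd function of at most two spins and is therefore linear in them. Thus $L$ preserves linear functions for arbitrary couplings, a known property [5,9] which makes (3) explicit.

We start with the infinite uniform chain, for which $D_j=\sqrt{1-\gamma^2}$ [3]. Here $u\propto\sum_jw^{|j|}\sigma_j$, where $\frac\gamma2(w+w^{-1})=1+i\nu$ and $|w|<1$. Equation (3) gives

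$$
G=\sqrt{1-\gamma^2}\;\Big|\frac{1+w}{1-w}\Big|^2\,\frac{1-|w|^2}{1+|w|^2}.
$$

The quantities $r_\pm=\sqrt{(1\pm\gamma)^2+\nu^2}$ equal $|\gamma|\,|1\pm w|^2/(2|w|)$. Hence

$$
G=\sqrt{1-\gamma^2}\;\frac{r_+}{r_-}\sqrt{1-\frac{4\gamma^2}{(r_++r_-)^2}}, \tag{5}
$$

and differentiation yields

$$
\frac{d\ln G}{d(\nu^2)}=-\frac{\gamma}{r_+r_-}\left[\frac{2}{r_+r_-}-\frac{\gamma}{r_+r_-+1-\gamma^2+\nu^2}\right].
$$

The bracket is positive. So $G$ moves monotonically from $(1+\gamma)^2$ at $\nu=0$ to $\sqrt{1-\gamma^2}$ at $\nu=\infty$. This proves the bound $G<4$ of [3] at all frequencies.

Now take a finite open chain with arbitrary couplings. We may assume that none vanishes, since elements disconnected from $\sigma_0$ play no role. Two arms leave the readout. We write formulas for the right arm $j=1,\dots,n$, and the left arm is treated in the same way with negative indices. Let $K_j$ couple the elements $j-1$ and $j$, and define

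$$
c_j=\langle\sigma_0\sigma_j\rangle=\prod_{k=1}^j\tanh K_k,\qquad y_j=\frac1{|c_j|},\qquad z_j=\frac1{y_j^2-y_{j-1}^2}.
$$

Here $c_0=y_0=1$, and $z_j=0$ beyond the end of an arm. Put $m_j=z_j+z_{j+1}$ and $m_0=1+z_1+z_{-1}$.

The variables $X_j=\sigma_j/c_j$ satisfy $\langle X_jX_k\rangle=y_j^2$ for $0\le j\le k$, and $\langle X_jX_k\rangle=1$ on opposite arms. It follows that

$$
Z_j=m_jX_j-z_jX_{j-1}-z_{j+1}X_{j+1},\qquad Z_0=m_0X_0-z_1X_1-z_{-1}X_{-1}
$$

obey $\langle Z_jX_k\rangle=\delta_{jk}$. Both $Z_j/m_j$ and $LX_j$ differ from $X_j$ by a linear function of the other spins, and both are orthogonal to all those spins. They are therefore equal:

$$
LX_j=Z_j/m_j,\qquad D_j=c_j^2/m_j . \tag{6}
$$

Write $u=\sum_jm_jv_jX_j$. For $j\ge1$ the coefficient of $X_j$ in $(L+i\nu)u=X_0$ gives

$$
I_j-I_{j+1}=i\nu\,m_jv_j,\qquad I_j=z_j(v_{j-1}-v_j),\qquad I_{n+1}=0. \tag{7}
$$

These are the equations of an electrical ladder with potentials $v_j$, conductances $z_j$ and capacitances $m_j$. From (3) and (6),

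$$
G=\frac{\big|\sum_jc_jv_j\big|^2}{\sum_jm_j|v_j|^2}, \tag{8}
$$

where the sums run over the whole chain.

We need two estimates on the ladder which hold for all couplings. Define

$$
U_j=\sum_{k=j}^n\frac{|I_k|^2}{z_k},\qquad B_j=\nu\sum_{k=j}^nm_k|v_k|^2 .
$$

By (7), $\bar v_{k-1}I_k-\bar v_kI_{k+1}=|I_k|^2/z_k+i\nu m_k|v_k|^2$. Summation gives $\bar v_{j-1}I_j=U_j+iB_j$. Together with $v_j=v_{j-1}-I_j/z_j$ this yields

$$
|v_{j-1}|^2-|v_j|^2=(U_j+U_{j+1})/z_j\ge0. \tag{9}
$$

Thus $|v_j|\le|v_0|$. As (8) does not depend on normalisation, we set $v_0=1$ from now on.

Let $t_j=y_j^2-1=\sum_{k=1}^j1/z_k$. Summing (9) over the arm and exchanging the order of summation gives

$$
\sum_{k=1}^n(t_k^2-t_{k-1}^2)\,|I_k|^2=1-|v_n|^2\le1 .
$$

For $k\le j$ we have $|I_k|\ge|\bar v_{k-1}I_k|\ge B_k\ge B_j$. The first $j$ terms of the sum are therefore at least $t_j^2B_j^2$. We arrive at

$$
|v_j|\le1,\qquad B_j\le\frac1{y_j^2-1}. \tag{10}
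$$

## IV. Coupling and Signal-to-Noise Ratio in Chains

Let $G_{\rm chain}$ be the supremum of $G$ at frequency $\omega$ over all open chains of $N$ elements, all positions of the readout, and all couplings of either sign with modulus at most $J$. Our main result is that, *for all $N\ge1$, $J\ge0$ and $\omega\ge0$,*

$$
\boxed{\;2\ln\Lambda-4\le G_{\rm chain}\le2\ln\Lambda+8,\qquad \Lambda=\min\Big\{N,\;e^{2J/T},\;\sqrt{1+\alpha/\omega}\Big\}.\;} \tag{11}
$$

At $\omega=0$ the third entry is omitted.

We prove the upper bound first. Let $\ell_j=\ln(y_j/y_{j-1})$ and $\ell_{n+1}=\infty$. By (6),

$$
\frac1{D_j}=y_j^2(z_j+z_{j+1})=\frac{\coth\ell_j+\coth\ell_{j+1}}2 .
$$

Bounding the harmonic mean by the arithmetic mean, or alternatively dropping $z_{j+1}$, we obtain

$$
D_j\le\frac{\tanh\ell_j+\tanh\ell_{j+1}}2,\qquad D_j\le1-\frac{y_{j-1}^2}{y_j^2}\le\frac{2(y_j-y_{j-1})}{y_j}. \tag{12}
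$$

Split the arm at the first index $p$ with $y_p\ge8\Lambda$, taking $p=n+1$ if there is none. For the inner part, the first inequality in (12) gives

$$
\sum_{j=1}^{p-1}D_j\le\sum_{j=1}^{p-1}\ell_j+\frac12\le\ln(8\Lambda)+\frac12 . \tag{13}
$$

For the outer part we claim that

$$
\Theta:=\sum_{j=p}^n\frac{|v_j|}{y_j}\le\frac{\sqrt6}{8}<0.31 . \tag{14}
$$

We may assume $p\le n$. If $\Lambda=N$, then $|v_j|\le1$ gives $\Theta\le1/8$. If $\Lambda=e^{2J/T}$, the numbers $1/y_j$ decrease at least geometrically with ratio $\tanh(J/T)$. Since $1/[1-\tanh(J/T)]\le e^{2J/T}$, again $\Theta\le1/8$.

In the remaining case $\Lambda^2=1+1/\nu$. Using $1/y_j=\sqrt{D_jm_j}$ and the Cauchy–Schwarz inequality,

$$
\Theta^2\le\Big(\sum_{j\ge p}\frac{D_j}{y_j}\Big)\Big(\sum_{j\ge p}y_jm_j|v_j|^2\Big).
$$

Comparison with an integral shows that $\sum_{j>p}(y_j-y_{j-1})/y_j^2\le1/y_p$. With $D_p\le1$ and the second inequality in (12), the first factor is thus at most $3/y_p$. For $j\ge p$, (10) implies $B_j\le y_p^2/[(y_p^2-1)y_j^2]$. Summing the second factor by parts, we find

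$$
\nu\sum_{j\ge p}y_jm_j|v_j|^2=y_pB_p+\sum_{j>p}(y_j-y_{j-1})B_j\le\frac{2y_p}{y_p^2-1}.
$$

Hence $\Theta^2\le6/[\nu(y_p^2-1)]\le6/64$, which proves (14).

Combining both arms gives

$$
\Big|\sum_jc_jv_j\Big|\le1.62+\sum_{\rm inner}\sqrt{D_j}\,\sqrt{m_j}\,|v_j| .
$$

Since $m_0|v_0|^2\ge1$, the Cauchy–Schwarz inequality together with (8) and (13) yields

$$
G\le1.62^2+2\ln(8\Lambda)+1<2\ln\Lambda+8 .
$$

For the lower bound, let $n$ be the largest integer with $2n+1\le\Lambda$. Give each arm $n$ elements with the graded couplings

$$
J_j=\frac T2\ln(2j+1),\qquad j=1,\dots,n, \tag{15}
$$

and leave any remaining elements uncoupled. This respects the limits $N$ and $J$. It gives $c_j=1/(j+1)$ and $z_j=1/(2j+1)$, so that

$$
\chi=\sum_jc_j=1+2\sum_{j=1}^n\frac1{j+1},\qquad \tau=\sum_jm_j=1+4\sum_{j=1}^n\frac1{2j+1}. \tag{16}
$$

By (10) the denominator of (8) is at most $\tau$. The inequality $x^2/\tau\ge2x-\tau$ then gives

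$$
G\ge2\chi-\tau-4\sum_{j=1}^nc_j|1-v_j| . \tag{17}
$$

The static part satisfies

$$
2\chi-\tau=1+\sum_{j=1}^n\frac{4j}{(j+1)(2j+1)}\ge1+\sum_{j=1}^n\frac2{j+2}\ge1+2\ln\frac{n+3}3 .
$$

To estimate the last term of (17), note from (7) and (10) that

$$
|1-v_j|\le\sum_{k=1}^j\frac{|I_k|}{z_k},\qquad |I_k|\le2\nu\sum_{j=k}^nz_j\le\nu\ln\frac{n+1}k .
$$

Also $\sum_{j=k}^nc_j\le\ln[(n+1)/k]$. Using $\ln^2x\le(x-1)^2/x$ and $2k+1\le3k$, we get

$$
\sum_{j=1}^nc_j|1-v_j|\le\nu\sum_{k=1}^n(2k+1)\ln^2\frac{n+1}k\le\frac{3\nu}{n+1}\sum_{k=1}^n(n+1-k)^2\le\nu\,n(n+1).
$$

This is at most $1/4$, because $(2n+1)^2\le1+1/\nu$. Thus (17) gives

$$
G\ge2\ln\frac{n+3}{3}>2\ln\frac\Lambda6>2\ln\Lambda-4,
$$

which completes the proof of (11).

The factor four is exceeded at modest sizes. For $n=8$, that is for seventeen elements, (16) gives $\chi>4.657$ and $\tau<5.323$. The static gain is then above $4.07$.

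In the static limit the optimal couplings can also be characterised exactly, for given arm lengths and no restriction on $J$. Here $v_j=1$, so positive couplings are best, and $G=\max_{s>0}(2s\chi-s^2\tau)$. Put $\zeta_0=s^2$ and $\zeta_j=s^2z_j$. These variables range freely over the positive numbers, and the function to be maximised is

$$
F=2\sum_jx_j-\zeta_0-2\sum_{j\ne0}\zeta_j,\qquad x_j=sc_j=\Big(\sum_{k=0}^j\frac1{\zeta_k}\Big)^{-1/2}.
$$

Each $x_j^2$ is proportional to a harmonic mean, so $F$ is concave. It extends continuously to the boundary and tends to $-\infty$ at infinity. The maximum is not on the boundary, since raising an innermost vanishing $\zeta_j$ gains a term of order $\sqrt{\zeta_j}$ at linear cost.

The maximisers are therefore exactly the stationary points, given by $2\zeta_j^2=\sum_{k\ge j}x_k^3$ and $\zeta_0^2=\sum_{{\rm all}\;k}x_k^3$. Eliminating $s$, we find that *a ferromagnetic chain is optimal if and only if*

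$$
2z_j^2\sum_{{\rm all}\;k}c_k^3=\sum_{k=j}^nc_k^3 \tag{18}
$$

*holds on every bond of both arms.*

## V. Coupling and Signal-to-Noise Ratio in Networks

Let $G_{\rm net}$ be the supremum of $G$ over all networks of $N$ elements. *There is an absolute constant $C$ such that*

$$
N\Big[1-C\big(N^{-2/7}+(\omega/\alpha)^{2/3}\big)\Big]\le G_{\rm net}\le N, \tag{19}
$$

*and the lower bound is achieved with ferromagnetic couplings.* After proving this we turn to networks with few neighbours per element.

The dynamics is no longer linear, and we control it with a standard estimate of Dobrushin type [10]. For real $f$ put $\Delta_j(f)=\max|\nabla_jf|$. Let $A$ be a symmetric matrix with $A_{ij}\ge\Delta_j(\tanh h_i)$ and largest eigenvalue $\rho<1$. The entrywise condition always holds for $A_{ij}=|K_{ij}|$. Then

$$
\Delta(f)\le(1-A)^{-1}\Delta(Lf)\ \ \text{componentwise},\qquad\lambda\ge1-\rho. \tag{20}
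$$

To see this, let a tilde denote the arithmetic mean over $\sigma_j=\pm1$. The product rule gives

$$
\nabla_jLf=\nabla_jf+\sum_{i\ne j}\Big[\big(\sigma_i-\widetilde{\tanh h_i}\big)\nabla_i\nabla_jf-\widetilde{\nabla_if}\;\nabla_j\tanh h_i\Big].
$$

After changing the sign of $f$ if necessary, evaluate this where $\nabla_jf=\Delta_j(f)$. At a maximum $\sigma_i\nabla_i\nabla_jf\ge0$, so the first term in the bracket is nonnegative. Hence $(1-A)\Delta(f)\le\Delta(Lf)$. As $(1-A)^{-1}$ has nonnegative entries, the first part of (20) follows. Applying it to a nonconstant eigenfunction gives the second.

For the lower bound in (19) set

$$
n=N-1,\qquad\epsilon=\max\{N^{-3/7},\nu\},\qquad b=\epsilon^{2/3}.
$$

We may assume $\epsilon\le1/8$, since otherwise the bound is trivial for $C\ge4$. Choose

$$
K_{ij}=\frac{1-\epsilon}n\quad(1\le i<j\le n),\qquad K_{0j}=\frac b{\sqrt n}. \tag{21}
$$

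The readout is thus attached to a slightly subcritical, globally coupled ensemble. As in [7], it is driven by a slow collective mode. Its own bonds, however, are much stronger than those within the ensemble.

By entrywise comparison, the largest eigenvalue of $K$ is at most that of $\begin{pmatrix}0&b\\b&1-\epsilon\end{pmatrix}$. This is at most $1-\epsilon+b^2/(1-\epsilon)\le1-3\epsilon/7$. So $\lambda\ge3\epsilon/7$ by (20).

Let $X=n^{-1/2}\sum_{j\ge1}\sigma_j$. The inequality $\lambda\,{\rm Var}f\le\mathcal E(f,f)$ gives

$$
\lambda\,{\rm Var}(X^k)\le k^2\big\langle(|X|+2)^{2k-2}\big\rangle .
$$

Odd moments vanish, so taking $k=1,2,3$ in turn yields $\langle X^{2k}\rangle=O(\epsilon^{-k})$. All implied constants in this proof are absolute.

The local fields are $h_0=bX$ and

$$
h_j=\frac{(1-\epsilon)X+b\sigma_0}{\sqrt n}-\frac{(1-\epsilon)\sigma_j}n,\qquad|h_j|\le\frac{|X|+2}{\sqrt n}\quad(j\ge1).
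$$

From $|h-\tanh h|\le|h|^3/3$ we obtain

$$
L\sigma_0=\sigma_0-bX+e_0,\qquad LX=\epsilon X-b\sigma_0+e_1,
$$

where the remainders are odd functions with

$$
|e_0|\le\frac{|bX|^3}{3},\qquad |e_1|\le\frac{|X|}{n}+\frac{(|X|+2)^3}{3n}.
$$

Since $1/N\le\epsilon^{7/3}$, their root mean squares are $O(\epsilon^{1/2})$ and $O(\epsilon^{5/6})$, respectively.

Now take $a=(\epsilon+i\nu)/b=O(\epsilon^{1/3})$ and $s=a(1+i\nu)-b$. The terms linear in $X$ cancel in

$$
(L+i\nu)(X+a\sigma_0)=s\sigma_0+e,\qquad e=e_1+ae_0,
$$

and $\langle|e|^2\rangle=O(\epsilon^{5/3})$. The function $g=X+a\sigma_0-su=(L+i\nu)^{-1}e$ therefore satisfies

$$
\mathcal E(g,g)\le\langle|e|^2\rangle/\lambda=O(\epsilon^{2/3}).
$$

Because $M-\sqrt n\,su=\sqrt n\,g+(1-a\sqrt n)\sigma_0$, the minimum in (3) is $O(N\epsilon^{2/3})$. Finally,

$$
\sum_jD_j\ge n-\sum_{j\ge1}\langle h_j^2\rangle=N-O(1/\epsilon),
$$

and $1/\epsilon\le N\epsilon^{4/3}$. Thus $G\ge N[1-O(\epsilon^{2/3})]$, which proves (19).

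Most of this gain survives with only three neighbours per element. *At the root of a complete binary tree with $N\ge3$ elements and uniform coupling $\tanh K=1/\sqrt2$, the static gain obeys*

$$
G\ge c\,N/(\ln N)^{c'} \tag{22}
$$

*with absolute constants $c,c'>0$.* Ding, Lubetzky and Peres [11] proved that at this coupling the relaxation time $1/\lambda$ of the continuous-time heat-bath dynamics is bounded by a polynomial in the height $r$ of the tree. On the other hand, $\chi=\sum_{k=0}^r(2\tanh K)^k\ge2^{r/2}$ and $N=2^{r+1}-1$. Since $\tau\le1/\lambda$, (4) gives $G\ge\lambda N/2$, and (22) follows.

The factor four can also be exceeded when all elements are equivalent. *On every sufficiently large periodic square lattice with uniform coupling $\gamma=\tanh2K=2/5$, the static gain of each element satisfies*

$$
G>4.03 . \tag{23}
$$

Here $\Delta_j(\tanh h_i)=\gamma/2$ for neighbours. We may thus take $A=\frac45P$, where $P$ is the transition matrix of the simple random walk. Write $D=D_j$, and let $\Sigma$ be the sum of the four neighbours of $\sigma_0$. From (2) and (20),

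$$
\tau\le D\,[(1-A)^{-2}]_{00},\qquad\langle\Sigma^2\rangle=\mathcal E(\Sigma,L^{-1}\Sigma)\le16D\,[P^2(1-A)^{-1}]_{00}.
$$

On the infinite lattice the return probability after $2k$ steps is $p_k=16^{-k}\binom{2k}k^2$. Both $p_k$ and $(2k+1)p_k$ decrease strictly, with $p_1=1/4$ and $p_2=9/64$. As the lattice grows, the two matrix elements converge to

$$
\sum_{k\ge0}(2k+1)p_k\Big(\frac{16}{25}\Big)^k<1+\frac34\cdot\frac{16}9=\frac73,\qquad\sum_{k\ge0}p_{k+1}\Big(\frac{16}{25}\Big)^k<\frac14+\frac9{64}\cdot\frac{16}9=\frac12 .
$$

On large lattices, therefore, $\tau\le7D/3$ and $\langle\Sigma^2\rangle\le8D$. Since $|\tanh h_0|\le\gamma|\Sigma|/2$, we also have $D\ge1-8D/25$, that is $D\ge25/33$.

It remains to bound $\chi$. Let $\Sigma_3$ be the sum of the four products of three distinct neighbours. Checking $\Sigma=0,\pm2,\pm4$ shows that

$$
\tanh h_0=\frac{2\gamma-\mu}4\,\Sigma-\frac\mu4\,\Sigma_3,\qquad\mu=\frac{\gamma^3}{1+\gamma^2}=\frac8{145}.
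$$

The Lebowitz inequality [12] states that in a zero-field ferromagnet a four-spin correlation is at most the sum of its three pairings. It gives $\langle M\Sigma_3\rangle\le\chi(\langle\Sigma^2\rangle-4)$. Hence

$$
D=\mathcal E(M,\sigma_0)=\chi-\langle M\tanh h_0\rangle\le\chi\Big(1-2\gamma+\frac\mu4\langle\Sigma^2\rangle\Big)\le\chi\Big(\frac15+\frac{16D}{145}\Big).
$$

By (4), $G\ge\frac37D\,(\frac15+\frac{16D}{145})^{-2}$. This expression increases on $0\le D\le1$. At $D=25/33$ it equals $\frac{25}{77}\big(\frac{4785}{1357}\big)^2>4.03$, which proves (23).

## VI. Summary

We have studied how far coupling can improve the weak-signal SNR of one two-state stochastic resonator in an array with Glauber dynamics.

For the uniform chain, the closed expression (5) proves the factor four of [3] at all frequencies. For chains with freely chosen couplings, that factor is replaced by the logarithmic law (11). Depending on whether size, coupling strength or frequency is the limiting quantity, the best gain is $2\ln N$, $4J/T$ or $\ln(1+\alpha/\omega)$, up to a bounded additive term. The couplings (15) attain this law in all three regimes, and (18) characterises the exact static optimum.

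For general networks and slow signals, the best gain is asymptotically $N$. A single two-state output can therefore match the SNR of the summed output of $N$ free resonators. A binary tree achieves this up to logarithmic factors in the static limit, and the uniform square lattice already exceeds the factor four.

All results concern linear response with the rates (1). The additive constants in (11), the error exponents in (19) and the bounds (22) and (23) are not claimed to be optimal.
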